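\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue!60!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\dist}{dist}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf A Short Proof that Minor-Free Graphs are\\ Blowups of Treewidth 2 Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

\begin{abstract}
Strengthening the separator theorem of Alon, Seymour, and Thomas [J.~Amer.~Math. Soc.~1990], Distel [2025] proved that $n$-vertex $K_h$-minor-free graphs are $O_h(\sqrt n)$-blowups of graphs of treewidth $3$. We give a short proof that uses neither surfaces nor the Graph Minor Structure Theorem. It also gives more: deleting $O_h(\sqrt n)$ vertices leaves an $O_h(\sqrt n)$-blowup of a forest. So treewidth $3$ can be replaced by treewidth $2$, which is optimal.
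\end{abstract}

\section{Introduction}

An $n$-vertex planar graph has treewidth $O(\sqrt n)$ by the separator theorem of Lipton and Tarjan~\cite{LT}, and Alon, Seymour, and Thomas~\cite{AST} obtained the bound $O_h(\sqrt n)$ for graphs with no $K_h$ minor. Grids rule out a smaller order of magnitude. What can be improved is the description of the graph, and a recent line of work does this by means of blowups.

Call $G$ a \defn{$w$-blowup} of $H$ if there is a map $V(G)\to V(H)$ that sends at most $w$ vertices to each vertex of $H$, and sends adjacent vertices to equal or adjacent vertices. For an integer $w$, this says that $G$ is isomorphic to a subgraph of the strong product $H\boxtimes K_w$. An $O_h(\sqrt n)$-blowup of a graph of bounded treewidth has treewidth $O_h(\sqrt n)$, so each of the following results strengthens the bound of~\cite{AST}.

Illingworth, Scott, and Wood~\cite{ISW} proved that, for $h\geq4$, every $n$-vertex $K_h$-minor-free graph is an $O_h(\sqrt n)$-blowup of a graph of treewidth at most $h-2$. Distel et al.~\cite{DDE} replaced $h-2$ by $4$, and by $2$ for graphs that exclude a $K_{3,t}$ minor. Distel~\cite{Distel} then proved the following.

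\begin{theorem}[\cite{Distel}]\label{thm:three}
Every $K_h$-minor-free graph on $n$ vertices is an $O_h(\sqrt n)$-blowup of a graph of treewidth at most $3$.
\end{theorem}

The bounds $4$ and $3$ both rest on the Graph Minor Structure Theorem, and the second needs a long analysis of surfaces, vortices and clique-sums. We give a short proof of a stronger statement.

\begin{theorem}\label{thm:main}
Every $K_h$-minor-free graph on $n$ vertices is an $O_h(\sqrt n)$-blowup of a graph $H$ that has a vertex $v$ for which $H-v$ is a forest. In particular, $H$ has treewidth at most $2$.
\end{theorem}

For $h\geq5$ the value $2$ cannot be lowered: as noted in~\cite{DDE}, a construction of Linial et al.~\cite{LMST} gives planar graphs that are not $O(\sqrt n)$-blowups of forests. Theorem~\ref{thm:main} thus closes the gap left in~\cite{Distel}.

Treewidth $2$ was previously known with the larger factor $O_h(\sqrt n\log^2n)$, by a theorem of Distel et al.~\cite{Fans}. There $H-v$ is even a path, which our argument does not give.

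\subsection{Preliminaries}

Graphs are finite and simple, since loops and parallel edges have no bearing on blowups. Let $\NN:=\{0,1,\dots\}$. For a real function $f$ on the vertices of a graph and a vertex set or subgraph $A$, we write $f(A)$ for the sum of $f$ over the vertices of $A$. The Euclidean norm of $f$ is $\|f\|$. Unless edge lengths are specified, the length of a path is its number of edges. The distance to an empty or unreachable set is $\infty$, and $2^{-\infty}:=0$.

We rely on two published results, neither of which uses the structure theorem. The first is the bound of van den Heuvel et al.~\cite{HOQRS} on weak colouring numbers. (The case $r=0$ is trivial.)

\begin{theorem}[\cite{HOQRS}]\label{thm:wcol}
Let $h\geq4$ and $r\in\NN$. The vertices of any $K_h$-minor-free graph can be linearly ordered so that, for each vertex $u$, at most $\binom{r+h-2}{h-2}(h-3)(2r+1)$ vertices $v$ are the least vertex of some path of length at most $r$ from $u$ to $v$.
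\end{theorem}

The second is the padded decomposition theorem of Klein, Plotkin, and Rao~\cite{KPR}.

\begin{theorem}[\cite{KPR,AGGNT}]\label{thm:kpr}
For each $h$ there exists $\beta\geq1$ with the following property. Every connected $K_h$-minor-free graph $Q$ with positive edge lengths has a random partition of its vertex set into clusters such that:
\begin{enumerate}[nosep]
\item any two vertices in the same cluster are at distance at most $1$ in $Q$, and
\item for each vertex $v$ and each $\rho\geq0$, the ball of radius $\rho$ around $v$ meets more than one cluster with probability at most $\beta\rho$.
\end{enumerate}
\end{theorem}

The main theorem of Abraham et al.~\cite{AGGNT} bounds this probability by $1-2^{-\beta\rho}\leq\beta\rho$, with $\beta=O(h)$, whenever $\rho$ is at most an absolute constant. Increasing $\beta$ makes the bound trivial for larger $\rho$.

\subsection{Almost-partitions}

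The \defn{quotient} of a vertex partition is the graph on its parts in which two parts are adjacent when some edge joins them. Following~\cite{Distel}, an \defn{almost-partition} of $G$ consists of a set $X\subseteq V(G)$ and a partition of $V(G)\setminus X$, where parts may be empty. Its \defn{loss} is $|X|$, its \defn{width} is the largest size of a part, and its \defn{quotient} is that of the partition of $G-X$. We prove the following trade-off between width and loss.

\begin{restatable}{theorem}{tradeoff}\label{thm:tradeoff}
For each $h\geq4$ there exists $c$ such that, for every real $d>0$, every $n$-vertex $K_h$-minor-free graph has an almost-partition of width at most $d$ and loss at most $cn/d$ whose quotient is a forest.
\end{restatable}

The strongest form of Theorem~\ref{thm:three} in~\cite{Distel} is the same statement for $d=\Omega_h(\sqrt n)$, with a quotient of treewidth at most $2$ and an additive constant in the loss. So Theorem~\ref{thm:tradeoff} implies that form too. We make no attempt to optimise $c$.

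\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:main}]
We may assume $h\geq4$ and $n\geq1$. Apply Theorem~\ref{thm:tradeoff} with $d:=\sqrt n$. Let $H$ be the quotient together with a new vertex $v$ adjacent to all others. Send each vertex of $X$ to $v$, and every other vertex to its part.
\end{proof}

\subsection{Regions and charges}\label{sec:regions}

From now on, fix $h\geq4$ and an $n$-vertex $K_h$-minor-free graph $G$. The constants $c_0,c_1,c_2$ below depend only on $h$. For each $r\in\NN$, fix an order $<_r$ of $V(G)$ from Theorem~\ref{thm:wcol}. The bound in that theorem is at most
\[
W_r:=2h(r+1)^{h-1}.
\]
For an induced subgraph $Q$ of $G$ and $v\in V(Q)$, the \defn{region} $R_Q(v,r)$ is the set of vertices $u$ such that $Q$ has a path of length at most $r$ from $u$ to $v$ whose $<_r$-least vertex is $v$. Three properties are immediate.
\begin{enumerate}[label=(R\arabic*),nosep]
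\item\label{R1} $R_Q(v,r)\subseteq R_G(v,r)$, and each vertex lies in $R_G(v,r)$ for at most $W_r$ choices of $v$.
\item\label{R2} The subgraph induced by $R_Q(v,r)$ has radius at most $r$, as witnessed by $v$.
\item\label{R3} Each path of length at most $r$ in $Q$ is contained in $R_Q(v,r)$ for some vertex $v$ of that path.
\end{enumerate}

Put $a(v,r):=2^{-r}|R_G(v,r)|$ and $\kappa_r:=(r+1)^4W_r$. For a \defn{threshold} $t\in(0,\infty]$, the \defn{charge} of a vertex $v$ is
\[
w_t(v):=\sum_{r\in\NN}\kappa_r\min\{a(v,r),t\}^2 .
\]
The series converges because $a(v,r)\leq2^{-r}n$ and $\kappa_r$ is a polynomial in $r$. It may help to think of $w_t(v)$ as the square of the degree of $v$, with the degree capped at $t$.

Finally, the \defn{shadow} of a set $S$ in a graph $Q$ is
\[
\varphi_Q(S):=\sum_{u\in V(Q)}2^{-\dist_Q(u,S)} .
\]
Note that $\varphi_Q(S)\geq|S|$. If $S$ has a small shadow, then its successive neighbourhoods are also small, up to a factor of $2$ per step.

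\subsection{Structure of this paper}

The proof has two steps. One of them provides a balanced separator in which each vertex is either deleted, at price $t$, or kept, at the price of its shadow.

\begin{restatable}{lemma}{separator}\label{lem:separator}
There exists $c_1>0$ with the following property. Let $Q$ be a connected induced subgraph of $G$, let $\mu$ be a probability distribution on $V(Q)$, and let $t\in(0,\infty]$. Then there are disjoint sets $Y,Z\subseteq V(Q)$ such that every component $C$ of $Q-(Y\cup Z)$ has $\mu(C)\leq1/8$, and
\[
t|Y|+\varphi_{Q-Y}(Z)\leq c_1\sqrt{w_t(Q)} .
\]
(When $t=\infty$, this means that $Y=\emptyset$ and the first term is $0$.)
\end{restatable}

The other step applies this lemma recursively to obtain Theorem~\ref{thm:tradeoff}. We carry out the recursion in Section~\ref{sec:build} and prove Lemma~\ref{lem:separator} in Section~\ref{sec:find}.

Several ideas are borrowed. The recursion is modelled on the construction of tree-partitions for graphs of bounded degree and treewidth~\cite{DO,Wood}. Separators whose cost is bounded by a Euclidean norm go back to Gazit and Miller~\cite{GM}. Sets with small neighbourhoods are used in~\cite{DDE}, and vertices are deleted to slow the growth of balls in~\cite{Fans}. Sections~\ref{sec:spread} and~\ref{sec:random} adapt the method of Biswal, Lee, and Rao~\cite{BLR}, as developed in~\cite{KLPT,Lee}. To our knowledge, the new ingredients are the use of weak colouring orders to bound shadows, and the accounting by capped charges.

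\section{Building the almost-partition}\label{sec:build}

\subsection{Proof idea}

We grow the forest from its roots. At each step we have a connected subgraph $Q$ and a set $S$ of vertices that are adjacent to the previous part. The next part consists of $S$ and a separator, and its neighbours form the new sets $S$. Passing to neighbours at most doubles a shadow, while the separator divides the old shadow among the components. So shadows, and hence parts, stay small.

The remaining issue is that vertices are deleted at every level of the recursion. We choose the threshold so that the total charge of $Q$ is of order $d^2$. The deletions in $Q$ can then be billed to the vertices of $Q$ in proportion to their charges. The threshold at least doubles from each level to the next, and this makes the bills of each vertex sum like a geometric series.

\subsection{Summing the charges}

\begin{observation}\label{obs:sum}
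There exists $c_0$ with the following property. Suppose each $v\in V(G)$ is given a finite set $T_v$ of positive reals, any two of which differ by a factor of at least $2$. Then
\[
\sum_{v\in V(G)}\sum_{t\in T_v}\frac{w_t(v)}{t}\leq c_0n .
\]
\end{observation}

\begin{proof}
For any $a>0$, two geometric series give
\[
\sum_{t\in T_v}\frac{\min\{a,t\}^2}{t}=\sum_{t\in T_v,\ t\leq a}t+\sum_{t\in T_v,\ t>a}\frac{a^2}{t}\leq4a .
\]
So the sum in the statement is at most $4\sum_r\kappa_r\sum_va(v,r)$. By~\ref{R1}, $\sum_va(v,r)\leq2^{-r}W_rn$. Take $c_0:=4\sum_r2^{-r}\kappa_rW_r$, which is finite because $\kappa_rW_r$ is a polynomial in $r$.
\end{proof}

\subsection{Proof}

\tradeoff*

\begin{proof}
Let $b:=d/(5c_1)$. For a nonempty induced subgraph $Q$ of $G$, the function $t\mapsto w_t(Q)$ is nondecreasing and continuous on $(0,\infty]$ and tends to $0$ as $t\to0$, by dominated convergence. So there is a largest $t_Q\in(0,\infty]$ with $w_{t_Q}(Q)\leq b^2$, and equality holds if $t_Q$ is finite.

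\emph{The construction.} We build a rooted forest whose nodes are connected induced subgraphs $Q$ of $G$. Each node carries a set $S_Q\subseteq V(Q)$ with
\begin{equation}\label{eq:inv}
\varphi_Q(S_Q)\leq4c_1b .
\end{equation}
The roots are the components of $G$, and they carry the empty set.

Consider a node $Q$, and write $t:=t_Q$ and $S:=S_Q$. Choose a probability distribution $\mu$ on $V(Q)$ such that, for each $u\in V(Q)$,
\begin{equation}\label{eq:mu}
\mu(u)\geq\frac{2^{-\dist_Q(u,S)}}{8c_1b}+\frac{w_t(u)}{2b^2}.
\end{equation}
This is possible since each of the two terms sums to at most $1/2$. Let $Y,Z$ be given by Lemma~\ref{lem:separator}, so that
\begin{equation}\label{eq:cost}
t|Y|+\varphi_{Q-Y}(Z)\leq c_1b .
\end{equation}
Set $Y_Q:=Y$ and $P_Q:=(S\cup Z)\setminus Y$. The children of $Q$ are the components $C$ of $Q-(Y_Q\cup P_Q)$, and $S_C$ is the set of vertices of $C$ that have a neighbour in $P_Q$.

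A child $C$ is a connected subgraph of $Q-(Y\cup Z)$, so $\mu(C)\leq1/8$. In particular, $C$ has fewer vertices than $Q$, so the construction terminates. Moreover, \eqref{eq:mu} gives
\begin{equation}\label{eq:child}
\sum_{u\in V(C)}2^{-\dist_Q(u,S)}\leq c_1b
\qquad\text{and}\qquad
w_t(C)\leq b^2/4 .
\end{equation}
For each $u\in V(C)$ we have
\[
\dist_C(u,S_C)+1\geq\dist_{Q-Y}(u,P_Q)\geq\min\{\dist_Q(u,S),\ \dist_{Q-Y}(u,Z)\}.
\]
Hence, by \eqref{eq:cost} and \eqref{eq:child},
\[
\varphi_C(S_C)\leq2\sum_{u\in V(C)}\Bigl(2^{-\dist_Q(u,S)}+2^{-\dist_{Q-Y}(u,Z)}\Bigr)\leq2(c_1b+c_1b).
\]
So \eqref{eq:inv} holds for $C$, as required.

Each vertex of $G$ lies in exactly one of the sets $Y_Q$ and $P_Q$, over all nodes $Q$. Thus $X:=\bigcup_QY_Q$ and the parts $P_Q$ form an almost-partition of $G$.

\emph{The width.} By \eqref{eq:inv} and \eqref{eq:cost}, each part has size at most $|S|+|Z|\leq5c_1b=d$.

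\emph{The quotient.} Let $xy$ be an edge of $G-X$, and let $Q$ be the deepest node containing both $x$ and $y$. No child of $Q$ contains both, so one of them, say $x$, is in $P_Q$. Either $y\in P_Q$, or $y$ is in a child $C$. In the latter case $y\in S_C\setminus X\subseteq P_C$. So the quotient is a subgraph of the forest of nodes.

\emph{The loss.} If $C$ is a child of $Q$ and $t=t_Q$, then $w_{2t}(C)\leq4w_t(C)\leq b^2$ by \eqref{eq:child}. Hence $t_C\geq2t_Q$. The nodes containing a given vertex form a path descending from a root, so their finite thresholds pairwise differ by a factor of at least $2$.

If $t_Q=\infty$ then $Y_Q=\emptyset$. Otherwise $w_{t_Q}(Q)=b^2$, and \eqref{eq:cost} gives
\[
|Y_Q|\leq\frac{c_1b}{t_Q}=\frac{c_1}{b}\sum_{v\in V(Q)}\frac{w_{t_Q}(v)}{t_Q}.
\]
Summing over all nodes with finite threshold and applying Observation~\ref{obs:sum}, we get $|X|\leq c_0c_1n/b=5c_0c_1^2\,n/d$.
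\end{proof}

\section{Finding a separator}\label{sec:find}

\subsection{Proof idea}

We first find vertex weights $\omega$ of bounded norm under which every small ball has small measure. A padded decomposition for these weights gives a random balanced separator. The chance that it meets a region is controlled by the \emph{largest} weight in the region, however many vertices the region has. By Cauchy--Schwarz, the regions that it meets are then cheap in total.

By~\ref{R3}, every short path leaving the separator lies in one of these regions $R_Q(v,r)$ and passes through $v$. So for each such region we may either pay for all of its vertices or delete the single vertex $v$, and we do whichever is cheaper.

\subsection{Spreading the vertices}\label{sec:spread}

The next lemma is a version, for an arbitrary distribution, of the spreading weights of~\cite{BLR,KLPT}. We include a direct proof along the lines of their flow argument.

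\begin{lemma}\label{lem:spread}
There exists $c_2$ with the following property. Let $Q$ be a connected $K_h$-minor-free graph, and let $\mu$ be a probability distribution on $V(Q)$. Then there is a positive function $\omega$ on $V(Q)$ with $\|\omega\|\leq c_2$ such that, for each vertex $x$, the set of vertices joined to $x$ by a path $P$ with $\omega(P)\leq2$ has measure less than $1/8$.
\end{lemma}

\begin{proof}
A \defn{spray} $F$ consists of a vertex $x$, a set $U\subseteq V(Q)$ with $\mu(U)\geq1/8$, and a path $P_u$ from $x$ to each $u\in U$. Its \defn{load} is the function
\[
q_F(z):=\mu(\{u\in U:z\in V(P_u)\}).
\]
There are finitely many sprays, and there is at least one since $Q$ is connected. Let $q$ be the point of least norm in the convex hull of their loads. Then $q$ is the expected load of some random spray. By minimality,
\begin{equation}\label{eq:min}
\langle q,q_F\rangle\geq\|q\|^2\qquad\text{for every spray }F.
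\end{equation}

We claim that $\|q\|^2\geq\delta:=8^{-h^3}h^{-4}$. Suppose not. Take $h$ copies $F_1,\dots,F_h$ of the random spray, where $F_i$ has vertex $x_i$ and set $U_i$. For each unordered pair $\{i,j\}$ of distinct indices, take a vertex $u_{ij}=u_{ji}$ with distribution $\mu$. Make all these choices independently. For $i\neq j$, let $P_{ij}$ be the path of $F_i$ from $x_i$ to $u_{ij}$ if $u_{ij}\in U_i$, and let $P_{ij}$ be empty otherwise. Each vertex $z$ lies on $P_{ij}$ with probability $q(z)$.

Say that $P_{ij}$ and $P_{k\ell}$ are \defn{unrelated} if $i\neq k$ and $\{i,j\}\neq\{k,\ell\}$. Unrelated paths are independent, so they intersect with probability at most $\sum_zq(z)^2<\delta$. There are fewer than $h^4$ unrelated pairs. Hence some unrelated pair intersects with probability less than $8^{-h^3}$.

On the other hand, let $U^*:=U_1\cap\dots\cap U_h$. By Jensen's inequality,
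\[
\EE[\mu(U^*)]=\sum_u\mu(u)\Pr[u\in U_1]^h\geq\bigl(\EE[\mu(U_1)]\bigr)^h\geq8^{-h}.
\]
By Jensen's inequality again, all the vertices $u_{ij}$ lie in $U^*$ with probability $\EE\bigl[\mu(U^*)^{\binom h2}\bigr]\geq8^{-h^3}$. So in some outcome every $P_{ij}$ is nonempty and unrelated paths are disjoint. Fix such an outcome.

Let $i>j$. The paths $P_{ij}$ and $P_{ji}$ share the end $u_{ij}$. The vertex $x_i$ is not on $P_{ji}$, because it lies on the unrelated path $P_{ik}$ for any $k\notin\{i,j\}$. Shorten $P_{ij}$ so that it starts at $x_i$ and stops just before it first meets $P_{ji}$. After doing this for all $i>j$, the $h$ subgraphs $\bigcup_{j\neq i}P_{ij}$ are connected, pairwise disjoint, and pairwise adjacent. They form a $K_h$ minor in $Q$. This contradiction proves the claim.

Define $\omega(z):=3q(z)/\|q\|^2+1/|V(Q)|$. Then $\|\omega\|\leq c_2:=3\delta^{-1/2}+1$. If the conclusion fails for some $x$, then there is a spray $F$ all of whose paths satisfy $\omega(P_u)\leq2$. By \eqref{eq:min},
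\[
3\leq\langle\omega,q_F\rangle=\sum_{u\in U}\mu(u)\,\omega(P_u)\leq2,
\]
a contradiction.
\end{proof}

\subsection{Choosing a random separator}\label{sec:random}

\begin{lemma}\label{lem:random}
Let $Q,\mu,\omega$ be as in Lemma~\ref{lem:spread}, and let $\beta$ be as in Theorem~\ref{thm:kpr}. There is a random set $Z^*\subseteq V(Q)$ such that:
\begin{enumerate}[nosep]
\item in every outcome, each component $C$ of $Q-Z^*$ has $\mu(C)\leq1/8$, and
\item if $R\subseteq V(Q)$ induces a subgraph of radius at most $r$, then
\[
\Pr[R\cap Z^*\neq\emptyset]\leq\beta(r+1)\max_{x\in R}\omega(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give each edge $xy$ length $\max\{\omega(x),\omega(y)\}$, and take the random clusters of Theorem~\ref{thm:kpr}. Put $x$ in $Z^*$ if $\omega(x)\geq1$, or if $x$ has a neighbour $y$ in a different cluster with $\omega(y)\leq\omega(x)$.

Every edge between two clusters has an end in $Z^*$, so each component $C$ of $Q-Z^*$ lies in one cluster. Fix $x\in V(C)$. Each vertex of $C$ is joined to $x$ by a path $P$ in $Q$ of length at most $1$. The weight of each vertex of $P$ other than $x$ is at most the length of the edge preceding it, so $\omega(P)\leq\omega(x)+1\leq2$. Lemma~\ref{lem:spread} now gives the first property.

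For the second, let $m:=\max_{x\in R}\omega(x)$, and let $v\in R$ be joined to every vertex of $R$ by a path in $Q[R]$ with at most $r$ edges. The bound is trivial if $m\geq1$, so assume $m<1$. If $x\in R\cap Z^*$, then an edge of length $\omega(x)\leq m$ joins $x$ to a different cluster. Both ends of this edge are within distance $(r+1)m$ of $v$. So the ball of radius $(r+1)m$ around $v$ meets more than one cluster, and this has probability at most $\beta(r+1)m$.
\end{proof}

\subsection{Proof}

\separator*

\begin{proof}
Take $\omega$ and $Z^*$ from Lemmas~\ref{lem:spread} and~\ref{lem:random}. For $v\in V(Q)$ and $r\in\NN$, let $m(v,r)$ be the maximum of $\omega$ on $R_Q(v,r)$. By~\ref{R1},
\[
\sum_{v\in V(Q)}m(v,r)^2\leq\sum_{v\in V(Q)}\ \sum_{x\in R_Q(v,r)}\omega(x)^2\leq W_rc_2^2 .
\]
Let $I$ be the set of pairs $(v,r)\in V(Q)\times\NN$ for which $R_Q(v,r)$ meets $Z^*$, and let
\[
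M:=\sum_{(v,r)\in I}\min\{a(v,r),t\}.
\]
By~\ref{R2}, Lemma~\ref{lem:random}, and the Cauchy--Schwarz inequality,
\begin{align*}
\EE[M]&\leq\beta\sum_{v\in V(Q)}\sum_{r\in\NN}(r+1)\,m(v,r)\min\{a(v,r),t\}\\
&\leq\beta\Bigl(\sum_{r\in\NN}\frac{(r+1)^2W_rc_2^2}{\kappa_r}\Bigr)^{1/2}\sqrt{w_t(Q)}
\ \leq\ 2\beta c_2\sqrt{w_t(Q)},
\end{align*}
where the last step uses $\kappa_r=(r+1)^4W_r$ and $\sum_r(r+1)^{-2}<4$. Set $c_1:=2\beta c_2$, and fix an outcome with $M\leq c_1\sqrt{w_t(Q)}$.

Let $Y$ be the set of vertices $v$ such that $(v,r)\in I$ and $a(v,r)\geq t$ for some $r$. Let $Z:=Z^*\setminus Y$. Since $Z^*\subseteq Y\cup Z$, every component of $Q-(Y\cup Z)$ has measure at most $1/8$. It remains to show that $t|Y|+\varphi_{Q-Y}(Z)\leq M$.

The pairs $(v,r)\in I$ with $v\in Y$ contribute at least $t|Y|$ to $M$. Every other pair in $I$ contributes exactly $a(v,r)$. Now let $u$ be a vertex at finite distance $r$ from $Z$ in $Q-Y$, and apply~\ref{R3} to a shortest path from $u$ to $Z$ in $Q-Y$. We obtain a vertex $v\notin Y$ such that $R_Q(v,r)$ contains $u$ and meets $Z$. In particular, $(v,r)\in I$. Therefore
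\[
\varphi_{Q-Y}(Z)\leq\sum_{(v,r)\in I,\ v\notin Y}2^{-r}|R_Q(v,r)|\leq\sum_{(v,r)\in I,\ v\notin Y}a(v,r)\leq M-t|Y| .\qedhere
\]
\end{proof}

\end{document}
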